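\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
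\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Non-finitely generated pseudo-automorphism groups]{Pseudo-automorphism groups of log Calabi--Yau threefolds need not be finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of a projective K3 surface is finitely generated. We show that the analogue fails for pseudo-automorphisms of rational threefolds with a smooth anticanonical K3 surface. There is a blow-up of $\PP^3$ along four smooth curves whose only anticanonical divisor is a Kummer surface and whose pseudo-automorphism group is virtually free of infinite rank. With ten curves, the group has this form on every small deformation. We also prove a dichotomy for the group of pseudo-automorphisms that fix the K3 surface pointwise, and show that this group is not finitely generated for a blow-up of $\PP^3$ along $6$ points and $12$ lines.
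\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. A birational self-map of a smooth projective variety $X$ is a \emph{pseudo-automorphism} if it is an isomorphism in codimension one. These maps form a group $\PsAut(X)$, which acts on the cones of effective and movable divisors. From dimension three on, it takes over the part played by the automorphism group of a surface.

A rich source of pseudo-automorphisms is the following situation. By a \emph{K3 pair} $(X,S)$ we mean a smooth projective threefold $X$ with a smooth K3 surface $S\in|-K_X|$. Write $\PsAut(X,S)$ for the subgroup preserving $S$. Birational self-maps of a K3 surface are regular, so restriction gives a homomorphism
\[
u:\PsAut(X,S)\to\Aut(S).
\]
Its kernel is the \emph{inertia group} $\Ine(X,S)$.

Sterk \cite{Sterk} proved that $\Aut(S)$ is finitely generated. For a general Jacobian Kummer surface, generators were found by Keum \cite{Keum} and Kond\=o \cite{Kondo}. That surface is the anticanonical divisor of the blow-up of $\PP^3$ along six points and the fifteen lines joining them. He and Yang \cite{HY} lifted $120$ of Keum's automorphisms to this threefold. He \cite{He} lifted $45$ further involutions and, adapting Kond\=o's method, proposed a finite set of generators for the whole pseudo-automorphism group. Behind this lies a general question: does Sterk's theorem extend to K3 pairs?

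The Morrison--Kawamata cone conjecture, in Totaro's form \cite{Totaro}, suggests that it might. For a klt Calabi--Yau pair $(X,\Delta)$ it implies that $\PsAut(X,\Delta)$ acts on $N^1(X)$ through a finitely generated group \cite{Looijenga}, and Xu \cite{Xu} has recently proved it for all rationally connected threefolds. A K3 pair misses being klt only because $S$ has coefficient $1$. The cone conjecture itself is known to fail for non-klt pairs, as on $\PP^2$ blown up at nine very general points \cite{Totaro} or $\PP^3$ blown up at eight \cite{Gachet}, but there the groups are trivial. Varieties with discrete, non-finitely generated automorphism groups were constructed in \cite{Lesieutre,DO,DOYZ}; as far as we know, none of them has a smooth anticanonical divisor.

Our main result answers the question in the negative.

\begin{theorem}\label{main}
For every $\rho\geq5$ there is a smooth rational threefold $X$ of Picard number $\rho$, obtained by blowing up $\PP^3$ along $\rho-1$ smooth curves on a smooth quartic surface, with the following properties.
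\begin{enumerate}
\item The system $|-K_X|$ has a single member $S$, which is a smooth K3 surface.
\item The group $\PsAut(X)$ has a subgroup of finite index that is free of countably infinite rank and acts faithfully on $\Pic(X)$. In particular, $\PsAut(X)$ is not finitely generated.
\end{enumerate}
One can choose $X$ so that $S$ is a Kummer surface and, if $\rho\geq11$, so that every sufficiently small deformation of $X$ also satisfies \textup{(1)} and \textup{(2)}.
\end{theorem}

The free group is the kernel of the specialization map from the automorphisms of the generic member of a pencil of quartics to those of a special member. So it is an inertia group, up to finite index. We turn it into a full pseudo-automorphism group by the next theorem. We say that a threefold $Z$ \emph{has no conic bundle model} if there is no birational contraction from $Z$ to a Mori fibre space over a surface.

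\begin{theorem}\label{rigid}
There is an absolute constant $k_0$ with the following property. Let $(Z,S)$ be a K3 pair such that $Z$ has no conic bundle model. Let $C_1,\dots,C_r$, $r\geq1$, be distinct smooth curves on $S$ with $C_i\in|kA_i|$, where the $A_i$ are ample line bundles and $k\geq k_0$. Let $X$ be the blow-up of $Z$ along $C_1,\dots,C_r$. Then $\Ine(Z,S)$ is a subgroup of finite index in $\PsAut(X,S)$.
\end{theorem}

Here and below, curves on $S$ are blown up one after another. Each step produces a new K3 pair, whose boundary is the proper transform of $S$ and is identified with $S$.

Inertia groups that are not finitely generated are no accident. Recall that a surface automorphism is a \emph{Kummer example} if, up to birational conjugacy, it is a finite quotient of an automorphism of a complex torus \cite{CD}.

\begin{theorem}\label{dichotomy}
Let $(X,S)$ be a K3 pair. Suppose that the image of $u$ contains an automorphism of positive entropy that is not a Kummer example. Then either $\Ine(X,S)$ is not finitely generated, or its action on the normal line at the generic point of $S$ embeds it in $\C^*$.
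\end{theorem}

The first alternative already occurs for the Jacobian Kummer surface, once three of the fifteen lines are omitted.

\begin{theorem}\label{octahedron}
Let $X_{12}$ be the blow-up of $\PP^3$ along six very general points $p_1,\dots,p_6$ and the twelve lines $\overline{p_ip_j}$ with $ij\neq12,34,56$. Let $S\subset X_{12}$ be the proper transform of the Weddle quartic of the six points. Then $\Ine(X_{12},S)$ is not finitely generated.
\end{theorem}

\begin{remark}
Proposition 3.1 of \cite{He} states that $u$ is injective when all fifteen lines are blown up. This needs a correction. The quadrics through the six points define a double cover of $\PP^3$ that is ramified along the Weddle quartic and contracts each of the lines to a point. Its covering involution, the Geiser involution, is a nontrivial element of $\ker u$. We use no result of \cite{He}, and we do not determine the full group for that threefold.
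\end{remark}

Our method relies on flops and says nothing about the following.

\begin{question}
Is the component group of $\Aut(X,S)$ finitely generated for every K3 pair?
\end{question}

Several of our tools have precedents. The idea of cutting a group down to an inertia group by a blow-up comes from Lesieutre \cite{Lesieutre} and Dinh--Oguiso \cite{DO}. Our centres must be curves on $S$, and the new point is to recognize their exceptional divisors up to flips. We do this with an inequality of Noether--Fano type, in the spirit of \cite{CK}. Specialization of automorphisms of K3 surfaces is studied in \cite{Matsumoto}, and anticanonical K3 pencils on blow-ups of weak Fano threefolds in \cite{CHNP}. Our special quartic is modelled on the elliptic surfaces of van Geemen and Sarti \cite{vGS}. The use of leading jets in Theorem \ref{dichotomy} parallels the study of the inertia group of a curve in \cite{DOYZ}.

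The paper is arranged as follows. Section 2 constructs the K3 surfaces. Section 3 puts them in a pencil and computes the inertia group. Section 4 proves Theorems \ref{rigid} and \ref{main}. Section 5 proves Theorems \ref{dichotomy} and \ref{octahedron}.

\section{K3 surfaces}
We refer to \cite{Huybrechts} for standard facts on K3 surfaces. A \emph{root} is a class of square $-2$.

\subsection{Translations}\label{translations}
Let $e$ be the fibre class of a genus one fibration on a projective K3 surface $S$, and let $d\in\NS(S)$ satisfy $d\cdot e=0$. Then $d$ defines a point on the Jacobian of the generic fibre. Translation by this point is a symplectic automorphism $t_{e,d}$ of $S$.

Call a class \emph{vertical} if it is an integral combination of fibre components. The vertical classes are generated by $e$ and the roots orthogonal to $e$. We have $t_{e,d}^n=\id$ if and only if $nd$ is vertical. If $t_{e,d}$ has infinite order, it acts on $\NS(S)$ as a parabolic isometry fixing $e$. If it has finite order, that order is at most $8$, by Nikulin's bound for symplectic automorphisms \cite[Ch.~15]{Huybrechts}.

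\subsection{A lattice of rank three}
Let $L$ be the lattice with orthogonal basis $h,a,b$, where
\[
h^2=4,\qquad a^2=b^2=-4.
\]
Put
\[
e_1=h+a,\qquad e_2=h+b,\qquad c=2h-a-b.
\]
Then $e_1^2=e_2^2=0$, $c^2=8$, $b\cdot e_1=a\cdot e_2=0$, and $e_1+e_2+c=4h$. All products in $L$ are divisible by $4$, so $L$ has no roots.

\begin{lemma}\label{free}
If $F$ is a K3 surface with $\NS(F)\cong L$, then $\Aut(F)$ is a free group and acts faithfully on $L$.
\end{lemma}
\begin{proof}
The transcendental lattice of $F$ has odd rank, so each $g\in\Aut(F)$ acts on it by $\pm1$ \cite[Ch.~3]{Huybrechts}. Hence $g$ acts by the same sign on $L^*/L\cong L/4L$. Suppose that $g^*|_L$ has finite order. By Minkowski's lemma, $g^*|_L=\pm1$ with that sign. The sign is $+$ because $g$ preserves the ample cone. So $g$ is trivial on $H^2(F,\Z)$, and $g=\id$.

Thus $\Aut(F)$ is a torsion-free discrete group of isometries of the hyperbolic plane of $L$. The quotient surface is not compact, since $L$ is isotropic. Its fundamental group $\Aut(F)$ is therefore free.
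\end{proof}

\subsection{A quartic with eight lines}
Take a negative definite rational space of dimension $7$, spanned by vectors $\eps_1,\dots,\eps_8$ with
\[
\sum_i\eps_i=0,\qquad \eps_i^2=-\tfrac74,\qquad \eps_i\cdot\eps_j=\tfrac14\quad(i\neq j).
\]
In its orthogonal sum with $L_\Q$, put
\[
\delta_i=\tfrac14(h+a+b)+\eps_i\quad(i\leq4),\qquad
\delta_i=\tfrac14(h+a-b)-\eps_i\quad(i\geq5).
\]
The $\delta_i$ are pairwise orthogonal roots and have integral products with $L$. They are orthogonal to $e_1$, and
\begin{equation}\label{relation}
\delta_1+\delta_2+\delta_3+\delta_4-\delta_5-\delta_6-\delta_7-\delta_8=2b.
\end{equation}
So $M=L+\sum_i\Z\delta_i$ is an even lattice of signature $(1,9)$. We write its elements as $m=\lambda+\eps$, where $\lambda=\frac14(xh+ya+zb)$ and $\eps\perp L$. Then
\begin{equation}\label{products}
\begin{gathered}
\lambda^2=\tfrac14(x^2-y^2-z^2),\qquad m\cdot h=x,\\
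m\cdot e_1=x-y,\qquad m\cdot e_2=x-z,\qquad m\cdot c=2x+y+z.
\end{gathered}
\end{equation}

\begin{lemma}\label{types}
Every $m=\lambda+\eps\in M$ is of one of three types:
\begin{enumerate}
\item[(i)] $\eps=0$ and $m\in L$;
\item[(ii)] $\eps^2=-7/4$ and $m\in\pm\delta_i+L$ for some $i$;
\item[(iii)] $\eps^2\leq-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only relation among the $\eps_i$ is $\sum\eps_i=0$. So \eqref{relation} shows that $\eps=0$ implies $m\in L$. In general $\eps=\sum n_i\eps_i$ with $n_i\in\Z$, and
\[
-4\eps^2=\sum_{i<j}(n_i-n_j)^2.
\]
If exactly seven of the $n_i$ are equal, then $\eps=n\eps_i$ for some $i$ and $n\neq0$, and the sum is $7n^2$. If no seven are equal, at least $12$ terms of the sum are nonzero.
\end{proof}

\begin{prop}\label{quartic}
There is a K3 surface $S$ with $\NS(S)=M$ on which $h$ and $c$ are very ample and $e_1,e_2$ are fibre classes of genus one fibrations. On this surface $t_{e_2,a}$ has infinite order.
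\end{prop}
\begin{proof}
An even hyperbolic lattice of rank at most $10$ is the N\'eron--Severi lattice of a K3 surface \cite[Cor.~2.9]{Morrison}. Let $\delta=\lambda+\eps$ be a root of $M$. It is not of type (i). If it is of type (iii), then $\lambda^2>0$. If it is of type (ii), then
\begin{equation}\label{rootii}
x,y,z\text{ are odd},\qquad x\equiv y\pmod 4,\qquad y^2+z^2=x^2+1,
\end{equation}
and $x\equiv z\pmod 4$ exactly when $i\leq4$. In both cases $\delta\cdot h\neq0$. After changing the marking by a sign and an element of the Weyl group, we may therefore assume that $h$ is ample.

Suppose that $\delta$ is effective, so that $x>0$. In type (iii), $\lambda$ lies in the interior of the positive cone, so $\delta$ has positive product with $e_1,e_2,c$. In type (ii), \eqref{rootii} gives $|y|,|z|\leq x$ and $y\neq-x$. By \eqref{products}, $\delta\cdot e_1\geq0$, $\delta\cdot e_2\geq0$ and $\delta\cdot c>0$. Hence $c$ is ample and $e_1,e_2$ are nef. The last two classes are primitive and isotropic, so they are fibre classes.

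By Saint-Donat \cite{SD}, a primitive ample class $D$ with $D^2\geq4$ is very ample unless $D\cdot m\in\{1,2\}$ for some isotropic class $m$. Let $D$ be $h$ or $c$. If $m\in L$, then $4$ divides $D\cdot m$. Otherwise $\lambda^2=-\eps^2\geq7/4$, and the Hodge index theorem gives $(D\cdot m)^2\geq D^2\lambda^2\geq7$. So $h$ and $c$ are very ample.

Finally, a root orthogonal to $e_2$ is of type (ii) with $z=x$. Then $i\leq4$ and $y=\pm1$, so the root lies in $\pm\delta_i+\Z e_2$. The vertical classes for $e_2$ are thus spanned by $e_2,\delta_1,\dots,\delta_4$. Since $\eps_1,\dots,\eps_4$ are linearly independent, this span meets $L$ in $\Z e_2$. So no nonzero multiple of $a$ is vertical.
\end{proof}

\begin{lemma}\label{kummer}
The surface $S$ has arbitrarily small deformations that are Kummer surfaces and on which $M$ stays algebraic.
\end{lemma}
\begin{proof}
Let $T=M^\perp\subset H^2(S,\Z)$, of signature $(2,10)$. The deformations on which $M$ stays algebraic are locally parametrized by the oriented positive definite planes in $T_\R$. A quadratic form over $\mathbb F_2$ in at least five variables vanishes on a plane. Apply this to $v^2/2$ on $T/2T$, and lift a basis of such a plane to $v_1,v_2\in T$.

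The real planes $P$ spanned by $v_1+2w_1$ and $v_2+2w_2$, with $w_1,w_2\in T$, are dense in the Grassmannian. These two vectors generate a subgroup of odd index in $P\cap T$, so all squares in $P\cap T$ are divisible by $4$. If $P$ is positive definite, the corresponding K3 surface has transcendental lattice $P\cap T$. A K3 surface whose transcendental lattice has rank $2$ and all squares divisible by $4$ is a Kummer surface \cite[Ch.~14]{Huybrechts}.
\end{proof}

\section{Pseudo-automorphisms from pencils}
\subsection{Anticanonical pencils}
Let $(Z,S)$ be a K3 pair with $Z$ rational and $-K_Z|_S\sim0$. Since $H^1(\cO_Z)=0$, the system $|-K_Z|$ is a pencil without base points. It defines a K3 fibration $\pi:Z\to\PP^1$ with $S=\pi^{-1}(0)$. Let $\Gamma$ be the automorphism group of the generic fibre $Z_\eta$ over $\C(\PP^1)$.

\begin{lemma}\label{pencil}
We have $\Gamma\subset\PsAut(Z,S)$. Suppose that $\mathcal E,\mathcal D\in\Pic(Z)$ restrict on $S$ to a fibre class $e$ and a class $d$ with $d\cdot e=0$. Then $\mathcal E$ defines a genus one fibration on $Z_\eta$, and the translation $\tau\in\Gamma$ by $\mathcal D$ satisfies $u(\tau)=t_{e,d}$.
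\end{lemma}
\begin{proof}
The threefold $Z$ is smooth and $K_Z$ is $\pi$-trivial. So birational self-maps of $Z$ over $\PP^1$ are isomorphisms in codimension one \cite[Thm.~3.52]{KM}. They preserve the fibre $S$.

The line bundle $e$ has no higher cohomology. Its two sections therefore extend to sections of $\mathcal E$ without common zeros over a Zariski neighbourhood $U$ of $0$. The resulting morphism $\pi^{-1}(U)\to U\times\PP^1$ is a smooth genus one fibration over an open set that meets $\{0\}\times\PP^1$. Translation by $\mathcal D$ is defined over this open set, and the claim follows.
\end{proof}

\subsection{A pencil of quartics}
Let $S\subset\PP^3$ be a smooth quartic with $M\subset\NS(S)$ and hyperplane class $h$. Let $B_1,B_2,B_3\subset S$ be smooth irreducible curves of classes $e_1,e_2,c$, and let $Z$ be the blow-up of $\PP^3$ along them. Then $-K_Z|_S=4h-e_1-e_2-c=0$, so we are in the situation above. The image of $\Pic(Z)$ in $\NS(S)$ is $L$.

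\begin{defi}\label{admissible}
The data $(S;B_1,B_2,B_3)$ are \emph{admissible} if
\begin{enumerate}
\item[(a)] the automorphism $t_{e_2,a}$ of $S$ has infinite order, and
\item[(b)] the classes in $H^2(S,\Z)$ with finite orbit under the monodromy of $\pi$ are exactly those in $L$.
\end{enumerate}
\end{defi}

We use the Noether--Lefschetz theorem of Ravindra and Srinivas \cite{RS} in the following form. Let $V\subset\PP^n$ be a normal projective threefold such that $\omega_V(1)$ is globally generated. Then $\Cl(V)\to\Cl(S')$ is an isomorphism for a very general hyperplane section $S'$.

\begin{prop}\label{existence}
Admissible data exist. A sufficiently small deformation of admissible data, along which $M$ stays algebraic, is admissible.
\end{prop}
\begin{proof}
Take $S$ from Proposition \ref{quartic}, embedded by $h$, so that (a) holds. Choose smooth curves $B_1\in|e_1|$ and $B_2\in|e_2|$, and let $Y$ be the blow-up of $\PP^3$ along them. Restriction to $S$ maps $\Pic(Y)$ isomorphically onto $L$, and $-K_Y|_S=c$. As $H^1(\cO_Y)=0$, the system $|-K_Y|$ has no base points, and $(-K_Y)^3=8$.

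By Kawamata--Viehweg vanishing, the anticanonical ring of $Y$ modulo the equation of $S$ is the section ring of $c$. The latter is generated in degree one \cite{SD}, hence so is the former. Thus $|-K_Y|$ defines a birational morphism onto a normal threefold $\overline Y\subset\PP^6$ with $\omega_{\overline Y}(1)\cong\cO_{\overline Y}$. A contracted prime divisor $D$ would satisfy $c\cdot D|_S=0$. As $c$ is ample, this forces $D|_S=0$, which is impossible because restriction is injective. So $\Cl(\overline Y)=\Pic(Y)$, and $\overline Y$ has only finitely many singular points. By \cite{RS}, a very general $S'\in|-K_Y|$ has $\NS(S')=L$. Put $B_3=S\cap S'$, a smooth curve of class $c$. Both $S$ and $S'$ are fibres of $\pi$.

Let $W\subset H^2(S',\Q)$ be the space of classes with finite monodromy orbit. It contains $L$. By the theorem of the fixed part \cite{Deligne}, applied on a finite cover of the base, $W$ is a sub-Hodge structure which is constant in the family. The Hodge structure $L_\Q^\perp$ is irreducible. So if $W\neq L_\Q$, then $W=H^2(S',\Q)$ and all smooth fibres have the same Picard number. But $S$ and $S'$ have Picard numbers $10$ and $3$. Hence $W=L_\Q$. Since $L$ is primitive, (b) holds.

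Now deform admissible data. By Section \ref{translations}, condition (a) says that $840a$ has nontrivial restriction to some smooth member of $|e_2|$. This is an open condition. For (b), remove small discs around the critical values of $\pi$. Over the complement, a nearby pencil is topologically the same fibration. So its monodromy group contains that of $\pi$, and it still fixes $L$.
\end{proof}

\subsection{The inertia group}
\begin{prop}\label{inertia}
For admissible data, $Z$ has no conic bundle model. The group $\Ine(Z,S)$ has a subgroup of finite index that is free of countably infinite rank and acts faithfully on $\Pic(Z)$.
\end{prop}
\begin{proof}
Divisor classes on a very general fibre of $\pi$ have finite monodromy orbits. By (b), a very general fibre $F$, and likewise the geometric generic fibre, has N\'eron--Severi lattice $L$. Lemma \ref{free} shows that $\Aut(F)$ and $\Gamma$ are free, and that $\Gamma$ acts faithfully on $L$, hence on $\Pic(Z)$.

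Suppose that $Z\dashrightarrow V$ is a birational contraction to a Mori fibre space $V\to T$ with $\dim T=2$. The transform of $F$ is anticanonical, so it meets a general fibre of $V\to T$ in two points. Then $F$ is birationally a double cover of $T$, and $\Aut(F)$ contains an involution. This is a contradiction.

Lemma \ref{pencil} gives translations $\tau_1,\tau_2\in\Gamma$ with
\[
u(\tau_1)=t_{e_1,b},\qquad u(\tau_2)=t_{e_2,a}.
\]
Since $L$ has no roots, no nonzero multiple of $b$ is vertical for $e_1$ on the geometric generic fibre. So $\tau_1$ has infinite order. On $S$, however, $2b$ is vertical by \eqref{relation}, so $u(\tau_1^2)=\id$. Hence the normal subgroup $\Gamma_0=\Gamma\cap\ker u$ of $\Gamma$ is nontrivial. It has infinite index, because $u(\tau_2)$ has infinite order by (a). By Schreier's theorem, a nontrivial normal subgroup of infinite index in a free group is not finitely generated. So $\Gamma_0$ is free of countably infinite rank.

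It remains to show that $\Gamma_0$ has finite index in $\Ine(Z,S)$. The group $\PsAut(Z)$ acts on the base $\PP^1$ of the anticanonical pencil, with kernel $\Gamma$. It preserves the finite set $\Sigma$ of points with nontrivial local monodromy. If $|\Sigma|\leq2$, the monodromy group is generated by one quasi-unipotent element. That element is semisimple by \cite{Deligne}, so the monodromy group is finite, contradicting (b). Hence $|\Sigma|\geq3$, and $\PsAut(Z)$ acts on $\PP^1$ through a finite group.
\end{proof}

\section{The full group of pseudo-automorphisms}
We prove Theorem \ref{rigid} in three steps. First, inertia elements lift to $X$. Second, a mobile linear system on $Z$ has small multiplicity along the curves $C_i$. Third, this bound forces the exceptional divisors of $X\to Z$ to have finite orbits.

\subsection{Non-rational curves}
\begin{lemma}\label{nonrational}
A pseudo-automorphism $g$ of a smooth projective threefold $Z$ is a local isomorphism at the generic point of every non-rational irreducible curve $C\subset Z$.
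\end{lemma}
\begin{proof}
Let $W$ be the normalization of the graph of $g$, with projections $p,q:W\to Z$. Since $Z$ is smooth, the exceptional loci of $p$ and $q$ have pure codimension one. They coincide, because $g$ is an isomorphism in codimension one. So if the claim fails, some exceptional prime divisor $D$ has $p(D)=C$.

The morphism $(p,q)$ is finite. Hence $q(D)$ is a curve, and each component of a general fibre of $q|_D$ is mapped onto $C$ by $p$. Cutting by a general hyperplane section of $Z$ exhibits these components as exceptional curves of a birational morphism to a smooth surface. So they are rational, and so is $C$.
\end{proof}

\subsection{A bound on multiplicities}
Fano threefolds with canonical singularities form a bounded family \cite{KMMT}. Let $v$ be an upper bound for their degrees $(-K)^3$, and fix an integer $k_0\geq\max(18,\sqrt{2v})$.

\begin{prop}\label{multiplicity}
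Let $(Z,S)$ be a K3 pair such that $Z$ has no conic bundle model. Let $C\in|kA|$ be a smooth curve on $S$, with $A$ ample and $k\geq k_0$. Let $D$ be a general member of a linear system on $Z$ without fixed components, and let $m$ be the multiplicity of $D$ along $C$. Then $D-2mS$ is pseudo-effective.
\end{prop}
\begin{proof}
Suppose not, so that $m>0$.

\emph{Step 1: a Mori fibre space.} For small rational $\epsilon>0$, put $\Delta=(1-2m\epsilon)S+\epsilon D$. The pair $(Z,\Delta)$ is klt, and
\[
K_Z+\Delta\sim_\Q\epsilon(D-2mS)
\]
is not pseudo-effective. By \cite[Cor.~1.3.3]{BCHM}, a $(K_Z+\Delta)$-minimal model program $\varphi:Z\dashrightarrow V$ ends with a $\Q$-factorial Mori fibre space $V\to T$. We denote pushforwards by a subscript $V$. The divisor $2mS_V-D_V$ is ample over $T$. In particular $S$ is not contracted, and $S_V\sim-K_V$ is ample over $T$. Replacing $D$ by another general member, we may assume that no component of $D$ is contracted by $\varphi$ or equal to $S$.

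Since $K_Z+S\sim0$, the pairs $(Z,S)$ and $(V,S_V)$ have the same discrepancies. So $(V,S_V)$ is plt and $V$ has canonical singularities. By adjunction, $S_V$ is normal and crepant birational to $S$. Thus $S_V$ is a K3 surface with Du Val singularities, and the birational map $\nu:S\dashrightarrow S_V$ is its minimal resolution. The same holds at each stage of the program.

\emph{Step 2: the curve survives.} The curve $C$ has genus at least $2$. By Step 1, its image at each stage is a curve birational to $C$. Flipping curves are rational \cite{Kawamata}, so $\varphi$ is a morphism near the generic point of $C$. There we have $\varphi^*D_V\geq D$. Restricting to $S$ gives an inequality of $\Q$-divisors
\begin{equation}\label{restriction}
\nu^*D_V\geq mC.
\end{equation}

\emph{Step 3: the three cases.} The case $\dim T=2$ is excluded by hypothesis.

Suppose that $\dim T=1$. A general fibre $G$ is a del Pezzo surface with Du Val singularities, so $K_G^2\leq9$. The class $e=\nu^*G$ is integral, nef and nonzero. Since $(2mS_V-D_V)\cdot S_V\cdot G>0$, we get from \eqref{restriction}
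\[
mk\leq m\,C\cdot e\leq D_V\cdot S_V\cdot G<2m\,S_V^2\cdot G=2mK_G^2\leq18m.
\]
This contradicts $k\geq18$.

Suppose that $T$ is a point. Then $V$ is a canonical Fano threefold, and $N=\nu^*(-K_V)$ is nef with $0<N^2\leq v$. As before,
\[
m\,C\cdot N\leq D_V\cdot S_V^2<2mS_V^3=2mN^2.
\]
By the Hodge index theorem, $C^2N^2\leq(C\cdot N)^2<4(N^2)^2$. So $2k^2\leq C^2<4v$, which contradicts $k\geq\sqrt{2v}$.
\end{proof}

\subsection{The exceptional divisors}
\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\sigma:X\to Z$ be the blow-up and $E_i$ the exceptional divisor over $C_i$. In this proof we write $S_X=\sigma^*S-\sum E_i$ for the proper transform of $S$. The valuation of $E_i$ is the multiplicity along $C_i$.

By Lemma \ref{nonrational}, an element of $\Ine(Z,S)$ is a local isomorphism at the generic point of $C_i$, and it fixes that point. So it fixes the valuation of each $E_i$, and hence is a pseudo-automorphism of $X$. This shows $\Ine(Z,S)\subset\PsAut(X,S)$.

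Next we show that each $E_i$ has a finite orbit. Fix a very ample divisor $H$ on $X$, and let $t>0$ be the largest real number for which $H-tS_X$ is pseudo-effective. Fix a rational number $t'$ with $t/2<t'<t$, and an effective $\Q$-divisor
\[
P\sim_\Q H-t'S_X.
\]
Let $g\in\PsAut(X,S)$. The system $|g^*H|$ has no fixed components. Write a general member as $\sigma^*D-\sum m_iE_i$, where $m_i$ is the multiplicity of $D$ along $C_i$, and put $m=\max_i m_i$. By Proposition \ref{multiplicity}, the class
\[
g^*(H-2mS_X)=\sigma^*(D-2mS)+\sum_i(2m-m_i)E_i
\]
is pseudo-effective. Pseudo-automorphisms preserve the pseudo-effective cone, so $2m\leq t$. For a general fibre $\ell_i$ of $E_i\to C_i$ we obtain
\[
g^*P\cdot\ell_i=m_i-t'<0.
\]
Hence $E_i$ is a component of $g^*P$. In other words, $g(E_i)$ is a component of the fixed divisor $P$, and the orbit of $E_i$ is finite.

The subgroup $G_1\subset\PsAut(X,S)$ that preserves every $E_i$ therefore has finite index. Its elements are pseudo-automorphisms of $Z$ that preserve $S$. By Lemma \ref{nonrational} their restrictions to $S$ preserve $C_1$. The stabilizer of an ample class in $\Aut(S)$ is finite, so $\Ine(Z,S)$ has finite index in $G_1$.
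\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from the admissible data constructed in Proposition \ref{existence}. The line bundles $h,e_1,e_2,c$ have no higher cohomology. So the embedding of $S$ and the curves $B_i$ extend along any small deformation of $S$ on which $M$ stays algebraic. By Lemma \ref{kummer} and Proposition \ref{existence}, there are admissible data for which $S$ is a Kummer surface. Let $Z$ be the corresponding threefold, of Picard number $4$.

Put $r=\rho-4$. Choose ample classes $A_1,\dots,A_r\in M$ and distinct smooth curves $C_i\in|k_0A_i|$, and let $X$ be the blow-up of $Z$ along them. Then $-K_X|_S=-\sum C_i$. The sequence
\[
0\to\cO_X\to\cO_X(-K_X)\to\cO_S\Bigl(-\sum C_i\Bigr)\to0
\]
gives $h^0(-K_X)=1$ and $h^1(-K_X)=0$. This proves (1), and shows that $\PsAut(X)=\PsAut(X,S)$. Part (2) follows from Proposition \ref{inertia} and Theorem \ref{rigid}.

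Now let $r\geq7$. Since $M/L$ has rank $7$, we can choose the $A_i$ so that together with $L$ they span $M_\Q$. Let $X_s$ be a small deformation of $X$. By \cite{FN}, a small deformation of a blow-up along a submanifold is the blow-up of a deformation of the base along a deformation of the centre. So $X_s$ is a blow-up of $\PP^3$ along deformations of the curves $B_j$ and $C_i$.

As $h^1(-K_X)=0$, the surface $S$ deforms to a smooth K3 surface $S_s\in|-K_{X_s}|$. It meets the fibres of each exceptional divisor. Hence it maps isomorphically to a smooth quartic, and all the centres lie on it. Their classes and $h$ span $M_\Q$, so $M$ is algebraic on $S_s$. By Proposition \ref{existence} the deformed data are admissible, and the $A_i$ remain ample. The argument for (1) and (2) therefore applies to $X_s$.
\end{proof}

\section{Inertia groups and Jacobian Kummer surfaces}
\subsection{Jets along the anticanonical surface}
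We need two facts about an automorphism of positive entropy of a projective K3 surface. Its periodic curves have negative definite intersection matrix. If it preserves a possibly singular holomorphic foliation, then it is a Kummer example. The second fact is due to Cantat and Favre \cite{CF}; see \cite{CD} for both.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that $I=\Ine(X,S)$ is finitely generated. Choose $g\in\PsAut(X,S)$ such that $u(g)$ has positive entropy and is not a Kummer example. Let $(\cO,\fm)$ be the local ring of $X$ at the generic point of $S$, and let $y$ generate $\fm$. The action on the normal line is the homomorphism
\[
\chi:I\to\C(S)^*,\qquad \chi(f)=(f^*y/y)|_S.
\]
It does not depend on $y$, and $\chi(g^{-1}fg)=u(g)^*\chi(f)$. The zeros and poles of the functions in $\chi(I)$ thus form a finite $u(g)$-invariant set of curves. This set is negative definite, so it supports no nonzero principal divisor. Hence $\chi(I)\subset\C^*$.

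Suppose that $I_1=\ker\chi$ is nontrivial. Let $n\geq1$ be the largest integer such that $I_1$ acts trivially on both $\cO/\fm^n$ and $\fm/\fm^{n+1}$. For $f\in I_1$ and $\phi\in\cO$, put
\[
\xi_f(\phi|_S)=\frac{f^*\phi-\phi}{y^n}\Big|_S,\qquad
\beta_f=\frac{f^*y-y}{y^{n+1}}\Big|_S.
\]
Then $\xi_f$ is a rational vector field on $S$, and $f\mapsto(\xi_f,\beta_f)$ is an additive homomorphism. It is nonzero by the choice of $n$.

Let $\Omega$ be a rational $3$-form on $X$ with divisor $-S$, and let $\omega$ be its residue. For $f\in I$ the form $f^*\Omega$ is a constant multiple of $\Omega$ with the same residue, so $f^*\Omega=\Omega$. At a general point of $S$, write $\Omega=\psi\,dx_1\wedge dx_2\wedge dy/y$ with $\psi$ a unit. For $f\in I_1$, substitute
\[
f^*x_j=x_j+y^n\xi_f(x_j)+O(y^{n+1}),\qquad f^*y=y\bigl(1+y^n\beta_f+O(y^{n+1})\bigr).
\]
The coefficient of $y^n$ in $f^*\Omega/\Omega$ gives
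\[
\dv_\omega\xi_f+n\beta_f=0.
\]
So not all $\xi_f$ vanish. Let $W\neq0$ be their span over $\C$.

For $\gamma\in\PsAut(X,S)$ we have
\begin{equation}\label{conjugation}
\xi_{\gamma^{-1}f\gamma}=(\gamma^*y/y)|_S^{\,n}\;u(\gamma)^*\xi_f.
\end{equation}
For $\gamma\in I$, the right side is a constant multiple of $\xi_f$. The group $I/I_1$ is finitely generated abelian, hence finitely presented. So $I_1$ is generated by the $I$-conjugates of finitely many elements, and $W$ is finite-dimensional.

For $\gamma=g$, formula \eqref{conjugation} defines an invertible linear operator on $W$. An eigenvector is a nonzero rational vector field whose direction is preserved by $u(g)$. So $u(g)$ preserves a foliation and is a Kummer example, a contradiction. Hence $I_1$ is trivial.
\end{proof}

\subsection{Six points and twelve lines}
We recall the geometry of the Weddle quartic of six very general points; see \cite{HY}. Its minimal resolution $S$ is a Jacobian Kummer surface of Picard number $17$. Let $\ell_{ij}$ be the line through $p_i,p_j$, and let $\Pi_{ijk}$ be the plane through $p_i,p_j,p_k$.

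The sixteen Kummer nodes give disjoint $(-2)$-curves on $S$. Six are the exceptional curves $N_i$ over the $p_i$. The other ten are the lines
\[
N_{ijk}=N_{lmn}=\Pi_{ijk}\cap\Pi_{lmn},\qquad\{i,j,k,l,m,n\}=\{1,\dots,6\}.
\]
The lines $\ell_{ij}$ give fifteen of the sixteen tropes, which we denote by $T_{ij}$. If $\Lambda$ is the hyperplane class of the Kummer quartic, then
\begin{equation}\label{trope}
2T_{ij}\sim\Lambda-N_i-N_j-\sum_{k\neq i,j}N_{ijk}.
\end{equation}
The plane $\Pi_{ijk}$ pulls back to
\begin{equation}\label{plane}
N_i+N_j+N_k+T_{ij}+T_{jk}+T_{ik}+N_{ijk}.
\end{equation}
The nodes and tropes generate $\NS(S)$. In the basis formed by $\Lambda$ and the nodes, every class therefore has coefficients in $\frac12\Z$. The number of nodes with a non-integral coefficient is $0$, $6$, $8$, $10$ or $16$.

\begin{proof}[Proof of Theorem \ref{octahedron}]
\emph{Step 1: a pencil.} The twelve lines are the edges of an octahedron. Its faces form two quartics,
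\[
\Pi_{135}+\Pi_{146}+\Pi_{236}+\Pi_{245}
\qquad\text{and}\qquad
\Pi_{246}+\Pi_{235}+\Pi_{145}+\Pi_{136}.
\]
Each is double at the six points and contains each of the twelve lines once. So their proper transforms are anticanonical on $X_{12}$. By \eqref{plane},
\[
-K_{X_{12}}|_S\sim N_{135}+N_{146}+N_{236}+N_{245}.
\]
Let $Z$ be the blow-up of $X_{12}$ along these four curves, which we call the base lines. Then $-K_Z|_S\sim0$, so Lemma \ref{pencil} applies. The pencil $|-K_Z|$ is spanned by the two quartics above.

\emph{Step 2: two translations on $S$.} Consider the pencil of quadrics through $\ell_{13},\ell_{14},\ell_{23},\ell_{24}$. By \eqref{plane} and \eqref{trope}, its class on $Z$ restricts on $S$ to
\[
e=2T_{12}+N_1+N_2+N_{123}+N_{124}=\Lambda-N_{125}-N_{126}.
\]
This is the class of a fibre of type $I_0^*$. The fourteen nodes other than $N_{125}$ and $N_{126}$ are vertical, and $T_{15},T_{35},T_{36}$ are sections. By \eqref{trope}, the class $2(T_{15}-T_{36})$ is vertical, while $2(T_{15}-T_{35})$ differs from $d=N_{126}-N_{125}$ by a vertical class.

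We claim that no nonzero multiple of $d$ is vertical. A root orthogonal to $e$ has the form $xe+yd+\sum m_\alpha N_\alpha$, where the sum runs over the fourteen vertical nodes and
\[
x,y,m_\alpha\in\tfrac12\Z,\qquad 2y^2+\sum m_\alpha^2=1.
\]
If $y\neq0$, then $y=\pm\frac12$, two of the $m_\alpha$ are $\pm\frac12$, and the others vanish. The number of nodes with a non-integral coefficient is then $2$ or $4$, which is impossible. So $y=0$ for every such root, and the claim follows.

Each of $T_{15},T_{35},T_{36}$ is the restriction of an exceptional divisor of $Z$. Lemma \ref{pencil} thus gives translations $\tau,\tau'\in\Gamma$, by the classes $T_{15}-T_{36}$ and $T_{15}-T_{35}$. We have shown that $u(\tau^2)=\id$ and that $u(\tau')$ has infinite order.

\emph{Step 3: $\tau$ has infinite order.} Let $Q$ be the generic quadric of the pencil. For $i\leq4$ and $j=5,6$, the line $\ell_{ij}$ meets $Q$ in $p_i$ and one further point $x_{ij}$. Apart from the four lines common to all the quadrics, each quartic of Step 1 cuts a cycle of four rulings on $Q$. The two cycles meet exactly in the eight points $x_{ij}$. Blowing these up gives an elliptic surface with the two cycles as fibres of type $I_4$, and $\tau$ is the translation by the difference of the sections $x_{15}$ and $x_{36}$.

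On the first cycle, these sections meet the rulings in $\Pi_{135}$ and $\Pi_{236}$. These rulings are residual to the intersecting lines $\ell_{13}$ and $\ell_{23}$, so they are adjacent components. Hence the order of $\tau$ is infinite or divisible by $4$. Specialization to a smooth fibre is injective on torsion points. So if $\tau$ had finite order, it would have the same order as $u(\tau)$, which divides $2$. Thus $\tau$ has infinite order.

\emph{Step 4: conclusion.} The four base lines have degree zero against $e$. On $Z_\eta$ they are therefore fibre components, and suitable powers of $\tau$ and $\tau'$ preserve each of them. These powers preserve the exceptional divisors of $Z\to X_{12}$, so they lie in $\PsAut(X_{12},S)$. A power of $\tau$ is then a nontrivial element of $\Ine(X_{12},S)$. It preserves the function $\pi$, which is a local equation of $S$, so it acts trivially on the normal line.

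A power of $\tau'$ gives a parabolic element of the image of $u$ that fixes $e$. Exchanging the pairs $\{3,4\}$ and $\{5,6\}$ gives another, which fixes the different isotropic class $\Lambda-N_{123}-N_{124}$. Two such isometries generate a group containing a loxodromic element. So the image of $u$ contains an automorphism of positive entropy.

This automorphism is not a Kummer example. Indeed, the transcendental lattice of $S$ has rank $5$, so an abelian surface dominating $S$ has Picard number $1$ and has no automorphism of positive entropy. By Theorem \ref{dichotomy}, $\Ine(X_{12},S)$ is not finitely generated.
\end{proof}

\end{document}
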